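\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\Lor}{\operatorname{Lor}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\title{Complete Lorentzian foliations on $3$-manifolds:\\ an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Boubel, Mounoud and Tarquini: on a closed $3$-manifold, a transversely complete Lorentzian foliation by curves is Riemannian or comes, on a finite cover, from an algebraic Anosov flow. The proof consists in making the expansion rate of a lightlike direction constant. It uses neither Molino's structure theorem nor any result on Anosov flows.
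\end{abstract}
\selectlanguage{french}
\begin{abstract}
Nous donnons une preuve courte d'un th\'eor\`eme de Boubel, Mounoud et Tarquini: sur une $3$-vari\'et\'e ferm\'ee, un feuilletage en courbes lorentzien et transversalement complet est riemannien ou provient, sur un rev\^etement fini, d'un flot d'Anosov alg\'ebrique. La preuve consiste \`a rendre constant le taux de dilatation d'une direction isotrope. Elle n'utilise ni le th\'eor\`eme de structure de Molino, ni aucun r\'esultat sur les flots d'Anosov.
\end{abstract}
\selectlanguage{english}

\noindent{\small\slshape Keywords: Lorentzian foliation, transverse completeness, algebraic Anosov flow}\\
{\small\slshape Mathematical subject classification: 53C12; 53C50; 37D20}

\noindent\hrulefill

\section{Introduction}

A foliation is called Lorentzian, or Riemannian, when its holonomy preserves a metric of that signature on the normal bundle. Closed $3$-manifolds carry two classical kinds of Lorentzian foliations by curves. Some are also Riemannian. Others are the orbit foliations of the \emph{algebraic Anosov flows}: geodesic flows of closed hyperbolic surfaces, suspensions of hyperbolic automorphisms of the $2$-torus, and finite covers and quotients of these. C.~Boubel, P.~Mounoud and C.~Tarquini found further examples \cite[Section 6]{BMT}, and proved that a completeness assumption (Definition \ref{complete} below) leaves only the classical ones \cite[Theorem 4.1]{BMT}. We give a simpler proof of this result.

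\medskip
\noindent{\bf Theorem \ref{main}} {\slshape Let $\FF$ be a transversely complete Lorentzian foliation of dimension $1$ on a closed connected $3$-manifold. Then $\FF$ is Riemannian, or its lift to some finite cover is smoothly equivalent to the orbit foliation of an algebraic Anosov flow.}
\medskip

The proof in \cite{BMT} lifts $\FF$ to the bundle of transverse frames. If the lifted leaves are relatively compact, a theorem of R.~Wolak shows that $\FF$ is Riemannian. Otherwise, their closures are examined dimension by dimension, using the structure theorem of P.~Molino \cite{Molino} and the theory of Lie foliations. A version of R.~Ma\~n\'e's theorem on quasi-Anosov systems then shows that $\FF$ is Anosov, and the classification of \'E.~Ghys \cite{Ghys} is quoted to conclude. Later, N.~Zhukova and N.~Chebochko \cite{ZC} studied complete Lorentzian foliations of codimension $2$ on closed manifolds of any dimension, and showed that they are Riemannian or have constant transverse curvature.

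We use none of these results. The frame bundle is essentially $M\times\R$, and the flows provided by completeness preserve each of its two ends. We can therefore treat ``bounded above'' and ``bounded below'' separately, for \emph{half}-leaves: each property holds for all positive half-leaves or for none. This observation replaces the whole study of leaf closures. It leads to a normal form in which the expansion rate of a lightlike direction is identically $0$ or identically $1$. Rate $0$ gives a transverse Riemannian metric. Rate $1$ gives a Maurer--Cartan coframe on the compact manifold $M$ itself. Apart from elementary differential geometry, we quote only Cartan's theorem on such coframes and Selberg's lemma.

Several ingredients are borrowed. The cocycle $u$, the form $\omega_0$ and the use of Molino's transitivity argument come from \cite{BMT}. Section \ref{alternative} uses the compactness argument of Fenichel's uniformity lemma \cite{Fenichel}, the usual time average giving adapted metrics, and smoothing along flows in the manner of de Rham. Its second case is a smooth analogue of the Gottschalk--Hedlund theorem. The change of time is W.~Parry's synchronisation \cite{Parry}; see S.~Hozoori \cite[Section 5]{Hozoori} for its use on volume preserving $3$-dimensional flows. Finally, the algebraicity of the flows of rate $1$ is contained in Ghys's theorem, and the idea of studying them through their transverse Lorentzian geometry is his. We prove it in full, but claim no originality for that step.

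\medskip
\noindent{\bf Structure of the article.} Section \ref{definitions} sets up the notation and draws from completeness the one lemma we need. Section \ref{alternative} establishes the normal form, and Section \ref{classification} deduces the theorem.

\medskip
\noindent{\bf Smoothness of the objects.} We write the proof in class $C^\infty$. It also works in class $C^r$ for every $r\geqslant2$, which covers the convention of \cite{BMT}; this is checked in Section \ref{regularity}.

\section{Transverse completeness}\label{definitions}

\subsection{Definitions and notation}\label{notation}

Let $\FF$ be a foliation by curves of a closed connected $3$-manifold $M$, and let $g$ be a Lorentzian metric on $\nu(\FF)=TM/T\FF$ which is preserved by the flows tangent to $\FF$. These flows act on the bundle $\Lor(\FF)$ of orthonormal frames of $\nu(\FF)$, and so define on it a foliation by curves $\FF^1$. A vector field is \emph{basic} for a foliation if its local flow preserves that foliation.

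\begin{defi}[{\cite[Definition 2.4]{BMT}}]\label{complete}
The foliation $\FF$ is \emph{transversely complete} if the complete vector fields on $\Lor(\FF)$ which are basic for $\FF^1$ span, together with $T\FF^1$, every tangent space of $\Lor(\FF)$.
\end{defi}

This property passes to finite covers. On a connected cover of degree at most $8$, which we still call $M$, the foliation is generated by a nowhere vanishing vector field $X$, with flow $\varphi^t$, and the structure group reduces to $\mathrm{SO}_0(1,1)\simeq\R$. The frame bundle is then trivial, so $g=\omega_1\omega_2$ for two $1$-forms with $\ker\omega_1\cap\ker\omega_2=T\FF$. The flow preserves $g$ and, by continuity, each oriented lightlike direction. Hence
\begin{equation}\label{cocycle}
(\varphi^t)^*\omega_1=e^{u(\cdot,t)}\omega_1,\qquad
(\varphi^t)^*\omega_2=e^{-u(\cdot,t)}\omega_2,\qquad
u(x,t)=\int_0^t\lambda(\varphi^\tau x)\,\dd\tau,
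\end{equation}
where the function $\lambda$ is defined by $L_X\omega_1=\lambda\omega_1$. We call $\lambda$ the \emph{rate} of the triple $(X,\omega_1,\omega_2)$. If $f$ and $k$ are functions on $M$ and $k$ has no zero, then
\begin{equation}\label{change}
(kX,\ e^f\omega_1,\ e^{-f}\omega_2)\quad\text{has rate}\quad k(\lambda+Xf),
\end{equation}
and this new triple defines the same $\FF$ and the same $g$.

Let $(v_1,v_2)$ be the frame of $\nu(\FF)$ dual to $(\omega_1,\omega_2)$. The orthonormal frames $(e^sv_1+e^{-s}v_2,\ e^sv_1-e^{-s}v_2)$ identify a component of $\Lor(\FF)$ with $P=M\times\R$. There, $\FF^1$ is the orbit foliation of
$$\Phi^t(x,s)=\big(\varphi^tx,\ s+u(x,t)\big).$$
We call $s$ the \emph{height}, and say that a subset of $P$ is \emph{bounded above} or \emph{below} if the height is so on it. The \emph{half-leaf} of $p\in P$ is $L^+(p)=\{\Phi^tp : t\geqslant0\}$.

\subsection{What completeness gives}

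Let $H$ be the group of diffeomorphisms of $P$ generated by the flows of the complete basic vector fields. Note that $\Phi$ is one of these flows.

\begin{lem}\label{homogeneity}
Suppose that $\FF$ is transversely complete.
\begin{enumerate}
\item[\rm(i)] For each compact $Q\subset P$ there is a smooth family $(\Psi_a)_{a\in\R^N}$ in $H$, with $\Psi_0=\Id$, such that $a\mapsto\Psi_a(p)$ is a submersion at $0$ for all $p\in Q$. The group $H$ is transitive on $P$.
\item[\rm(ii)] Each $h\in H$ maps $L^+(p)$ onto $L^+(hp)$. It maps sets bounded above to sets bounded above, and likewise for below.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose complete basic fields $Z_1,\dots,Z_N$ spanning $TP$ along $Q$, and put $\Psi_a=\exp(a_1Z_1)\circ\dots\circ\exp(a_NZ_N)$. Taking $Q$ to be a point shows that the orbits of $H$ are open. Since $P$ is connected, $H$ is transitive.

(ii) We may assume that $h=\psi^1$, where $\psi^a$ is the flow of a complete basic field. Each $\psi^a$ maps leaves onto leaves, and preserves their orientation by continuity in $a$. This is the first claim. Given $c$, the compact set $\psi^{[0,1]}(M\times\{c\})$ has a maximal height $c'\geqslant c$. A trajectory $(\psi^ap)_{0\leqslant a\leqslant1}$ starting below height $c$ either stays below $c$ or meets $M\times\{c\}$. In both cases it ends at height at most $c'$. Lower bounds are symmetric.
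\end{proof}

\section{The alternative: rate $0$ or rate $1$}\label{alternative}

\begin{thm}\label{normal}
If $\FF$ is transversely complete, the triple $(X,\omega_1,\omega_2)$ can be chosen with $\lambda\equiv1$ or with $\lambda\equiv0$.
\end{thm}

\begin{proof}
Start with any triple. Either $u(\cdot,T)$ has no zero for some $T>0$, or it has a zero for every $T>0$.

\medskip
\noindent{\bf In the first case} put $f=\frac1T\int_0^Tu(\cdot,t)\,\dd t$. By \eqref{cocycle} we have $Xu(\cdot,t)=\lambda\circ\varphi^t-\lambda$, so $\lambda+Xf=u(\cdot,T)/T$. With $k=T/u(\cdot,T)$, the triple \eqref{change} has rate $1$.

\medskip
\noindent{\bf In the second case} we show that $u$ is bounded, and then solve $Xf=-\lambda$.

\smallskip
\emph{Step 1: $u$ is bounded.} Suppose that no half-leaf is bounded below. Then the open sets $\{u(\cdot,t)<-1\}$, $t\geqslant1$, cover $M$. By compactness, those with $1\leqslant t\leqslant\tau$ suffice, for some $\tau$. An orbit segment of duration $T$ can thus be cut into at least $T/\tau-1$ pieces, on each of which $\lambda$ has integral less than $-1$, and a remainder of duration at most $\tau$. This gives
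$$u(\cdot,T)\leqslant 1-T/\tau+\tau\max|\lambda|,$$
which is negative for large $T$, a contradiction. So some half-leaf is bounded below. The same argument applied to $-u$ shows that some half-leaf is bounded above. By Lemma \ref{homogeneity}, \emph{every} half-leaf has both properties, and is therefore relatively compact.

For $p\in P$, take the family $\Psi$ associated with $Q=\{p\}$. The points $\Psi_a(p)$, $|a|\leqslant1$, form a neighbourhood of $p$, and their half-leaves lie in the compact set $\bigcup_{|a|\leqslant1}\Psi_a\big(\overline{L^+(p)}\big)$. Covering $M\times\{0\}$ by finitely many such neighbourhoods, we get a constant $C$ with $|u(x,t)|\leqslant C$ for all $x$ and all $t\geqslant0$. Since $u(x,-t)=-u(\varphi^{-t}x,t)$, the bound holds for all $t$.

\smallskip
\emph{Step 2: a smooth $\Phi$-invariant bump function.} Let $B$ be the union of the leaves which meet $\{|s|<1\}$. It is open and contained in $\{|s|\leqslant C+1\}$. Take the family $\Psi$ associated with $Q=\{|s|\leqslant C+3\}$. Choose a ball $U$ around $0\in\R^N$ so small that $a\mapsto\Psi_a(p)$ is a submersion on $U$ for all $p\in Q$, and that $\Psi_a^{-1}(B)\subset\{|s|\leqslant C+2\}$ for all $a\in U$. Let $\rho\geqslant0$ be smooth and compactly supported in $U$, with $\rho(0)>0$, and set
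\begin{equation}\label{bump}
b(p)=\int_U\mathbf 1_B\big(\Psi_a(p)\big)\,\rho(a)\,\dd a .
\end{equation}
Each $\Psi_a^{-1}(B)$ is a union of leaves, so $b$ is $\Phi$-invariant. It is nonnegative, positive on $M\times\{0\}$, and zero for $|s|>C+2$.

It is also smooth near each interior point $p_0$ of $Q$. Indeed, after a partition of unity in $a$, the submersion property lets us use $q=\Psi_a(p)$ and $N-4$ of the $a_i$ as variables of integration, for all $p$ near $p_0$. Then $b(p)=\int_B\kappa(p,q)\,\dd q$ with a smooth kernel $\kappa$, and we may differentiate under the integral.

\smallskip
\emph{Step 3: integration along the fibres.} Define a smooth function $f$ on $M$ by
$$e^{f(x)}=\int_\R b(x,s)\,e^{-s}\,\dd s .$$
Since $b(\varphi^tx,s)=b(x,s-u(x,t))$, we have $f(\varphi^tx)=f(x)-u(x,t)$. Thus $Xf=-\lambda$, and the triple \eqref{change} with $k=1$ has rate $0$.
\end{proof}

\section{Classification}\label{classification}

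\subsection{From the normal form to the algebraic models}

We first recall the connection form of a triple; compare \cite[Proposition 7.1]{BMT}.

\begin{lem}\label{connection}
There is a unique $1$-form $\omega_0$ on $M$ such that
\begin{equation}\label{structure}
\dd\omega_1=\omega_0\wedge\omega_1,\qquad \dd\omega_2=-\omega_0\wedge\omega_2 .
\end{equation}
It satisfies $\omega_0(X)=\lambda$ and $(\varphi^t)^*\omega_0=\omega_0+\dd\big(u(\cdot,t)\big)$.
\end{lem}

\begin{proof}
Pick a $1$-form $\eta$ with $\eta(X)=\lambda$. The forms $\dd\omega_1-\eta\wedge\omega_1$ and $\dd\omega_2+\eta\wedge\omega_2$ are killed by $i_X$, so they equal $c_1\,\omega_1\wedge\omega_2$ and $c_2\,\omega_1\wedge\omega_2$ for some functions $c_1,c_2$. Then $\omega_0=\eta-c_1\omega_2-c_2\omega_1$ is a solution. The difference of two solutions is a multiple of both $\omega_1$ and $\omega_2$, hence is zero. The last formula follows from this uniqueness, applied to the pair $(e^{u(\cdot,t)}\omega_1,e^{-u(\cdot,t)}\omega_2)$.
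\end{proof}

We shall use the following two classical facts.
\begin{itemize}
\item \emph{Cartan's theorem} \cite[Chapter 3]{Sharpe}. Let $G$ be a Lie group with Lie algebra $\mathfrak g$. On a simply connected manifold, a $\mathfrak g$-valued $1$-form $\theta$ with $\dd\theta+\frac12[\theta,\theta]=0$ is the pull-back of the left Maurer--Cartan form by a map to $G$. This map is unique up to a left translation.
\item \emph{Selberg's lemma} \cite{Selberg}. A finitely generated subgroup of $\mathrm{GL}(n,\R)$ has a torsion-free subgroup of finite index. In particular, so does a cocompact discrete subgroup of $\PSL$.
\end{itemize}

\begin{thm}[Boubel, Mounoud and Tarquini]\label{main}
Let $\FF$ be a transversely complete Lorentzian foliation of dimension $1$ on a closed connected $3$-manifold. Then $\FF$ is Riemannian, or its lift to some finite cover is smoothly equivalent to the orbit foliation of an algebraic Anosov flow.
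\end{thm}

\begin{proof}
Pass to the cover of Section \ref{notation} and apply Theorem \ref{normal}. If $\lambda\equiv0$, then $\omega_1^2+\omega_2^2$ is an invariant Riemannian metric on $\nu(\FF)$. Summing over the sheets gives one on the original manifold.

Suppose that $\lambda\equiv1$, so that $u(x,t)=t$. By Lemma \ref{connection}, $(\omega_0,\omega_1,\omega_2)$ is a coframe on $M$, and $\varphi^t$ preserves $\omega_0$. Differentiating \eqref{structure} gives $\dd\omega_0\wedge\omega_1=\dd\omega_0\wedge\omega_2=0$, so
\begin{equation}\label{curvature}
\dd\omega_0=K\,\omega_1\wedge\omega_2
\end{equation}
for some function $K$. This function is $\varphi^t$-invariant, because $\omega_0$ and $\omega_1\wedge\omega_2$ are.

Let $(X,Y_1,Y_2)$ be the dual frame and $h^a$ the flow of $Y_1$. By \eqref{cocycle} we have $\varphi^t_*Y_1=e^tY_1$, hence
$$K(h^ax)-K(x)=K\big(h^{e^ta}\varphi^tx\big)-K(\varphi^tx).$$
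The right side tends to $0$ as $t\to-\infty$, by uniform continuity. So $K$ is invariant under the flow of $Y_1$. Letting $t\to+\infty$ gives the same for $Y_2$. Thus $K$ is constant.

Now \eqref{structure} and \eqref{curvature} say that $\theta=\sum\omega_i\,\xi_i$ satisfies the hypothesis of Cartan's theorem, for the Lie algebra $\mathfrak g$ with basis $\xi_0,\xi_1,\xi_2$ and brackets
$$[\xi_0,\xi_1]=-\xi_1,\qquad[\xi_0,\xi_2]=\xi_2,\qquad[\xi_1,\xi_2]=-K\xi_0 .$$
Let $G$ be the corresponding simply connected group, and $D:\widetilde M\to G$ the resulting map on the universal cover. It is a local isometry from $\sum\omega_i^2$ to a left invariant Riemannian metric. The first metric is complete since $M$ is compact, so $D$ is a covering, hence a diffeomorphism. By uniqueness, $D$ turns deck transformations into left translations. Therefore $M=\Gamma\backslash G$ for a cocompact discrete subgroup $\Gamma$, and $\varphi^t$ is right multiplication by $\exp(t\xi_0)$.

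It is classical that such a flow is an algebraic Anosov flow as defined in the introduction. We include the verification.

\medskip
\noindent{\bf If $K=0$}, then $G=\R^2\rtimes\R$, where $t\in\R$ acts by $A_t=\operatorname{diag}(e^{-t},e^t)$, and the flow translates the last coordinate. An element $(v,t)$ with $t\neq0$ is conjugate under $\R^2$ to $(0,t)$, whose centraliser $\{0\}\times\R$ is not cocompact. Being cocompact, $\Gamma$ contains such an element, and so is not abelian. Hence the discrete group $\Lambda=\Gamma\cap\R^2$ is nontrivial. We have $A_t\Lambda=\Lambda$ whenever $(v,t)\in\Gamma$. For $t\ne0$ the matrix $A_t$ has no eigenvalue $\pm1$, so $\Lambda$ is not cyclic: it is a lattice of $\R^2$. The traces $2\cosh t$ of these $A_t$ are then integers, so $\Gamma$ projects onto a discrete subgroup $t_0\Z$ of $\R$. After conjugation, $\Gamma=\Lambda\rtimes t_0\Z$, and the flow is the suspension of a hyperbolic automorphism of $\R^2/\Lambda$.

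\medskip
\noindent{\bf If $K\neq0$}, the matrices
$$\xi_0=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
\xi_1=\begin{pmatrix}0&0\\K/2&0\end{pmatrix},\qquad
\xi_2=\begin{pmatrix}0&1\\0&0\end{pmatrix}$$
identify $G$ with the universal cover of $\PSL$. We claim that the image $\Delta$ of $\Gamma$ in $\PSL$ is discrete. If not, $\Gamma$ contains elements $z_n\exp\zeta_n$, with $z_n$ central and $0\neq\zeta_n\to0$. Their commutators with a given $\gamma\in\Gamma$ tend to $1$, so are eventually trivial, and $\Ad_\gamma\zeta_n=\zeta_n$ for large $n$. A limit point of $\zeta_n/|\zeta_n|$ is then fixed by $\Gamma$, so its adjoint orbit is compact. This is impossible, because the nonzero adjoint orbits of $\mathfrak{sl}(2,\R)$ are sheets of hyperboloids or half-cones.

Let $\Delta'\subset\Delta$ be torsion-free of finite index, and let $\Gamma'$ be its preimage in $\Gamma$. Then $\Delta'\backslash\PSL$ is the unit tangent bundle of a closed hyperbolic surface, and $\exp(t\xi_0)$ acts on it as the geodesic flow. The manifold $\Gamma'\backslash G$ is a finite cover of $M$. It also covers this bundle, compatibly with the flows, and with finitely many sheets since it is compact.
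\end{proof}

\begin{rema}
Conversely, both normal forms are transversely complete. If $\lambda\equiv1$, the fields $e^sY_1$, $e^{-s}Y_2$ and $\partial_s$ on $P$ are complete and commute with the generator $X+\partial_s$ of $\Phi$. If $\lambda\equiv0$, take $\partial_s$ and any two fields on $M$ projecting to $v_1$ and $v_2$.
\end{rema}

\subsection{Finite differentiability}\label{regularity}

Suppose that $T\FF$, $g$ and the fields of Definition \ref{complete} are only $C^r$, with $2\leqslant r<\infty$. Then Theorem \ref{main} holds with a $C^r$ metric or a $C^r$ equivalence. There are three points to check.

\begin{enumerate}
\item The triple $(X,\omega_1,\omega_2)$ is $C^r$, so $\lambda$, $u$ and $\omega_0$ are $C^{r-1}$. The last formula of Lemma \ref{connection} and the identity $\partial_tu=\lambda\circ\varphi^t$ show that all first derivatives of $u$ are $C^{r-1}$. Hence $u$ is $C^r$. So are $\Phi$, the families $\Psi$, and the triple of rate $1$ built in the first case of Theorem \ref{normal}.

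\item In the second case, the kernel $\kappa$ contains a Jacobian, so $b$ is a priori only $C^{r-1}$. Apply \eqref{bump} once more, with $b$ in place of $\mathbf 1_B$ and $C+1$ in place of $C$. This time we may differentiate once under the integral before changing variables. The first derivatives of the new function are then integrals of the first derivatives of $b$ against $C^{r-1}$ kernels. So the new function is $C^r$, and Step 3 applied to it gives a $C^r$ function $f$.

\item For rate $1$, we used only the continuity of $K$ to prove that it is constant. Cartan's theorem is an application of the Frobenius theorem, and holds for $C^1$ forms. The map $D$ is $C^r$ because $\theta$ is $C^{r-1}$. The covering argument applies as it stands in the smooth structure pulled back by $D$.
\end{enumerate}

\end{document}
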